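\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gb}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pr}{\operatorname{pr}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Essential Rank One Parabolic Structures\\ and Their Contracted Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Alt's theorem that an essential, regular, rank one parabolic geometry on a connected manifold is isomorphic to its homogeneous model or to the model with one point removed. The original proof quotes the generalized Ferrand--Obata theorem of Frances, which we prove along the way. A scaling estimate for the Bruhat decomposition, applied along a single curve, yields a frame at which a sequence of automorphisms acts by pure dilations. The exponential map at this frame embeds the punctured model, and at most one point is left over. We also give a brief proof of Alt's criterion for an infinitesimal automorphism to be inessential near a singularity.
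\end{abstract}

\section{Introduction}

\subsection{Motivation from the conformal case}

A Riemannian conformal structure is called essential when no metric in the class is preserved by all of its conformal transformations. The round sphere and Euclidean space have this property, as one sees from the dilations. The solution of the Lichnerowicz conjecture says that there are no further examples.

\begin{TheoremA}[Ferrand \cite{Ferrand}, Obata \cite{Obata}]
A connected Riemannian manifold of dimension at least two whose conformal structure is essential is conformally equivalent to the round sphere or to Euclidean space.
\end{TheoremA}

Ferrand's proof uses conformal capacities. Schoen \cite{Schoen} gave a proof by elliptic theory and adapted it to strictly pseudoconvex CR manifolds; for a geometric proof in the compact CR case, see \cite{KM}. Conformal and CR structures, together with quaternionic and octonionic contact structures, give rise to \emph{rank one parabolic geometries}. These are the Cartan geometries $(\Gb\to M,\omega)$ whose model $G/P$ is the boundary sphere, of dimension at least two, of a hyperbolic space over $\R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$. Frances treated all of them at once.

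\begin{TheoremB}[Frances \cite{Frances}]
Suppose that the automorphism group of a regular rank one parabolic geometry does not act properly on the connected base manifold $M$. Then the geometry is isomorphic to the flat geometry on $G/P$ or on $G/P\setminus\{eP\}$.
\end{TheoremB}

\subsection{Main results and plan of the text}

Alt \cite{Alt} defined essentiality for all parabolic geometries (Definition~\ref{def:essential} below) and deduced his main theorem from Theorem~B.

\begin{Theorem}[{\cite[Theorem 1.1]{Alt}}]\label{thm:main}
An essential, regular, rank one parabolic geometry on a connected manifold is isomorphic to the flat geometry on $G/P$ or on $G/P\setminus\{eP\}$.
\end{Theorem}

Our purpose is to give a simpler proof of this theorem. Almost all of its difficulty lies in Theorem~B, so we prove that theorem too. We do not assume compactness, completeness or normality. Apart from the basic formalism of Cartan connections, we use only the structure theory of rank one groups and the classical theorem on isometry groups, both stated in Section~\ref{sec:background}.

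As far as we know, \cite{Frances} contains the only earlier proof of Theorem~B in full generality. That proof introduces a space of geodesic segments in $G/P$, compares its Hausdorff topology with length, and analyses case by case the dynamics of divergent sequences of $P$ on this space. This produces an open set which collapses to a point and is therefore flat. A rigidity theorem for geometric embeddings, which takes up the last part of that paper, completes the argument.

We keep Frances's overall plan, including his use of developed curves to compare automorphisms with elements of $P$. The simplifications, carried out in Section~\ref{sec:global}, are as follows.
\begin{enumerate}\itemsep=0pt
\item The space of segments and its dynamics are replaced by one fixed curve, followed in one of its two directions, and one scaling estimate (Lemma~\ref{lem:estimate}). This gives what we call a \emph{contracted frame}, by the same computation for all types of divergent sequences and all four families of models.
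\item All contracted frames have relatively compact balls of a common radius. It follows at once that the exponential map at such a frame is defined on the whole punctured model, and the inverse function theorem shows that it is injective (Proposition~\ref{prop:embed}).
\item It then remains to extend an embedding across a single point, which takes one exponential chart (Proposition~\ref{prop:extend}).
\end{enumerate}

Several other ingredients have precedents. That contraction and regularity force flatness is from \cite{Frances}; see also \cite{BFM}. Sequences in $P$ attached to automorphisms are propagated along curves, with the help of $\mathfrak{sl}_2$-triples, in \cite{CM,FM}. The statement of Proposition~\ref{prop:extend} is a special case of the embedding theorems of \cite{Frances,FrBoundary}; compare also \cite{Erickson}. Proposition~\ref{prop:proper} is due to Alekseevski \cite{Aleks} in the conformal case and to Alt in general. We prove it by the classical averaging method (cf.\ \cite{Palais}), without slices or invariant partitions of unity.

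For completeness, Section~\ref{sec:local} treats the local theorem of \cite{Alt}, which is independent of the above and holds in any rank. Here $\lambda$ is the scale representation of Section~\ref{sec:scales}.

\begin{Theorem}[{\cite[Theorem 1.2]{Alt}}]\label{thm:local}
Let $\mathbf X$ be an infinitesimal automorphism of a parabolic geometry, and suppose that its projection to $M$ vanishes at $x_0$. Then $\mathbf X$ is inessential near $x_0$ if and only if $\omega(\mathbf X(u_0))\in\operatorname{Ker}\lambda'\subset\g_0$ for some $u_0$ in the fiber over $x_0$.
\end{Theorem}

\section{Parabolic geometries: definitions and basic tools}\label{sec:background}

\subsection{Background on Cartan connections and scales}\label{sec:scales}

Our reference for this subsection is \cite{CSbook}. A parabolic subgroup $P$ of a semisimple group $G$ comes with a grading $\g=\bigoplus_j\g_j$. We write $\g_-$ and $\p_+$ for the sums of the negative and the positive components. Then $\p=\g_0\oplus\p_+$ and $P=G_0\ltimes P_+$, where $P_+=\exp\p_+$. Let $\pr_-\colon\g\to\g_-$ be the projection along $\p$.

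A parabolic geometry of type $(G,P)$ is a principal $P$-bundle $\pi\colon\Gb\to M$ with a form $\omega\in\Omega^1(\Gb,\g)$ which is an isomorphism on each tangent space, reproduces the generators of fundamental vector fields, and satisfies $R_p^*\omega=\Ad(p)^{-1}\omega$. We call points of $\Gb$ \emph{frames}. The flat geometry on an open subset of $G/P$ is its preimage in $G$ with the Maurer--Cartan form. A \emph{morphism} is a $P$-equivariant map which pulls back one connection to the other. Morphisms are local diffeomorphisms, so the bijective ones are isomorphisms. An \emph{infinitesimal automorphism} is a $P$-invariant vector field $\mathbf X$ on $\Gb$ with $\mathcal L_{\mathbf X}\omega=0$.

Let $\exp(u,\xi)$ be the image of $u$ under the time-one flow of $\omega^{-1}(\xi)$. It is defined on an open subset of $\Gb\times\g$. For $\Phi\in\Aut(\Gb,\omega)$ and $p\in P$ we have
\begin{equation}\label{eq:exp}
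\Phi(\exp(u,\xi))=\exp(\Phi(u),\xi),\qquad \exp(up,\xi)=\exp(u,\Ad(p)\xi)\,p,
\end{equation}
each side being defined when the other is. By the inverse function theorem, the map
\[
\Theta(u,\xi):=\bigl(u,\pi(\exp(u,\xi))\bigr),
\]
from an open subset of $\Gb\times\g_-$ to $\Gb\times M$, is a local diffeomorphism at every point $(u,0)$.

The curvature function $\kappa(u)(\xi,\zeta)=d\omega(\omega_u^{-1}\xi,\omega_u^{-1}\zeta)+[\xi,\zeta]$ is invariant under morphisms and vanishes when one argument lies in $\p$. It satisfies
\begin{equation}\label{eq:kappa}
\kappa(up)(\xi,\zeta)=\Ad(p)^{-1}\kappa(u)(\Ad(p)\xi,\Ad(p)\zeta).
\end{equation}
The geometry is \emph{regular} if $\kappa(u)(\g_i,\g_j)\subset\bigoplus_{l>i+j}\g_l$ for all $u$ and all $i,j<0$.

Fix a scale representation $\lambda\colon G_0\to\R_+$ in the sense of \cite{CS03}. Its derivative is $\lambda'=B(E_\lambda,\cdot)$, where $B$ is the Killing form, $E_\lambda$ is central in $\g_0$, and $\operatorname{ad}E_\lambda$ is invertible on $\p_+$. Extend $\lambda$ to $P$ trivially on $P_+$. A \emph{scale} is a section of the $\R_+$-bundle $\Gb/\operatorname{Ker}\lambda\to M$. Scales always exist, and they are the data defining exact Weyl structures. We identify a scale with the smooth function $F\colon\Gb\to\R$ which vanishes along it and satisfies
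\[
F(up)=F(u)+\log\lambda(p).
\]
In these terms, Definition~2.1 of \cite{Alt} reads as follows.

\begin{Definition}\label{def:essential}
A parabolic geometry is \emph{essential} if no scale is invariant under the whole group $\Aut(\Gb,\omega)$. An infinitesimal automorphism $\mathbf X$ is \emph{inessential} over an open set if $\mathbf X\cdot F=0$ for some scale $F$ over that set.
\end{Definition}

\subsection{Background on the rank one case}

From here to the end of Section~\ref{sec:global}, the model has rank one. Thus $G$ is semisimple of real rank one, it has finitely many components, its identity component has finite center, and $P$ is the stabilizer of a boundary point of the symmetric space. We need three standard facts \cite[Chapters VI and VII]{Knapp}.

\begin{enumerate}\itemsep=2pt
\item[(R1)] \emph{Langlands decomposition.} We have $\g=\g_{-2}\oplus\dots\oplus\g_2$, where $\g_{\pm1}\neq0$ and $\g_{\pm2}$ may vanish. Let $E\in\g_0$ be the grading element and put $\delta_r=\exp((\log r)E)$, so that $\Ad(\delta_r)=r^j$ on $\g_j$. Then $G_0=K_0\times\{\delta_r:r>0\}$ with $K_0$ compact. The exponential maps of $P_+$ and $P_-:=\exp\g_-$ are diffeomorphisms.

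\item[(R2)] \emph{Root $\mathfrak{sl}_2$.} There are $X\in\g_{-1}$ and $Y\in\g_1$ with $[Y,X]=2E$. For any such pair, $w:=\exp(-Y)\exp(X)\exp(-Y)$ satisfies $\Ad(w)E=-E$, that is, $\delta_r^{-1}w=w\delta_r$.

\item[(R3)] \emph{Bruhat decomposition.} Multiplication is a diffeomorphism from $P_-\times P$ onto the open set $\Oc:=G\setminus wP$, and $zw\in\Oc$ for every $z\in P_+\setminus\{e\}$.
\end{enumerate}

Each $g\in\Oc$ therefore factors uniquely and smoothly as
\[
g=n(g)\,q(g),\qquad q(g)=m(g)\,\delta_{r(g)}\,\nu(g),\qquad n(g)\in P_-,\quad m(g)\in K_0,\quad \nu(g)\in P_+.
\]
The restriction of $r$ to $P$ is a homomorphism. For $g\in\Oc$, $m\in K_0$, $z\in P_+$ and $a,b>0$, the element $m\delta_ag\delta_bz$ lies in $\Oc$, and
\begin{equation}\label{eq:rules}
r(m\delta_a\,g\,\delta_bz)=ab\,r(g),\qquad \nu(m\delta_a\,g\,\delta_bz)=\delta_b^{-1}\nu(g)\delta_b\,z.
\end{equation}

Fix a pair $(X,Y)$ as in (R2), noting that $(-X,-Y)$ is another one. Choose an $\Ad(K_0)$-invariant inner product on $\g$ for which the $\g_j$ are orthogonal and $|X|=|Y|=1$. It defines a left-invariant Riemannian metric on $G$ and, through $\omega$, a Riemannian metric on $\Gb$ which is invariant under $H:=\Aut(\Gb,\omega)$.

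The isometry group of a connected Riemannian manifold is a Lie group which acts smoothly and properly (van Dantzig--van der Waerden, Myers--Steenrod; see \cite[Sections I.4 and VI.3]{KN}). Consequently, for connected $M$,
\begin{equation}\label{eq:proper}
\text{$H$ is a Lie group acting smoothly and properly on $\Gb$.}
\end{equation}
Indeed, $\Gb$ has finitely many components, and $P$ permutes them transitively. The stabilizer in $H$ of one component thus has finite index and preserves every component. It restricts faithfully to a closed group of isometries of each of them.

\subsection{Basic properties of developments}

The next two lemmas are standard, and we include their proofs. The first one removes the vertical motion from a curve.

\begin{Lemma}\label{lem:gauge}
Let $\gamma$ be a curve in $\Gb$ starting at $vp$, where $p\in P$. Let $c$ be a curve in $\Oc$ starting at $p$, with $c^{-1}\dot c=\omega(\dot\gamma)$. Then $\gamma=\beta\,q(c)$, where $\beta$ starts at $v$ and
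\[
\omega(\dot\beta)=\pr_-\bigl(\Ad(q(c))\,\omega(\dot\gamma)\bigr).
\]
\end{Lemma}

\begin{proof}
Put $n=n(c)$, $q=q(c)$ and $\beta=\gamma q^{-1}$. Differentiating $\gamma=\beta q$ and $c=nq$ gives
\[
\Ad(q)\,\omega(\dot\gamma)=\omega(\dot\beta)+\dot qq^{-1},\qquad \Ad(q)(c^{-1}\dot c)=n^{-1}\dot n+\dot qq^{-1}.
\]
The left-hand sides agree. Hence $\omega(\dot\beta)=n^{-1}\dot n$, which is their $\g_-$-component.
\end{proof}

\begin{Lemma}\label{lem:chart}
Let $V$ be $\g_-$ or an open ball about $0$ in $\g_-$. Suppose that $\exp(u,\cdot)$ is defined on $V$ and that $\kappa$ vanishes on $\exp(u,V)$. Then, for any $g\in G$,
\[
g\exp(\xi)\,p\longmapsto\exp(u,\xi)\,p\qquad(\xi\in V,\ p\in P)
\]
is a morphism from $g\exp(V)P$ to $\Gb$.
\end{Lemma}

\begin{proof}
For $\xi\in V$ and $\zeta\in\g_-$, put $f(t,s)=\exp(u,t(\xi+s\zeta))$ and $y(t)=\omega(\partial_sf)|_{s=0}$. We have $\omega(\partial_tf)=\xi+s\zeta$, so the vanishing of the curvature on $(\partial_tf,\partial_sf)$ reads
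\[
\dot y=\zeta-[\xi,y],\qquad y(0)=0.
\]
The same equation holds for $g\exp(t(\xi+s\zeta))$ in $G$. Taking $t=1$, we see that $\omega$ and the Maurer--Cartan form have the same pull-back to $V$. Both are equivariant and reproduce fundamental vector fields, so they have the same pull-back to $V\times P$.
\end{proof}

\section{The Lichnerowicz theorem in rank one}\label{sec:global}

In this section $(\Gb\to M,\omega)$ is a regular rank one parabolic geometry, $M$ is connected, and $H=\Aut(\Gb,\omega)$.

\subsection{Essentiality and contracted frames}

\begin{Proposition}\label{prop:proper}
If $H$ acts properly on $M$, then it preserves a scale.
\end{Proposition}

\begin{proof}
Take a scale $F$ and compactly supported smooth functions $\chi_1,\chi_2,\ldots\geq0$ on $M$ with no common zero. Using a right Haar measure on $H$, put
\[
h_i(u)=\int_H\chi_i(\pi(\Phi(u)))\,e^{F(\Phi(u))}\,d\Phi.
\]
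By properness, the integrand has compact support in $\Phi$, locally uniformly in $u$. So $h_i$ is smooth. It is nonnegative, $H$-invariant and positive over $\{\chi_i>0\}$, and $h_i(up)=\lambda(p)h_i(u)$. Choose $\varepsilon_i>0$ decreasing so fast that $h=\sum\varepsilon_ih_i$ converges in the Fr\'echet space $C^\infty(\Gb)$. Then $\log h$ is an invariant scale.
\end{proof}

\begin{Definition}\label{def:contracted}
A frame $u\in\Gb$ is \emph{contracted} if there are $\Phi_k\in H$, convergent sequences of frames $u_k\to u$ and $v_k\to v$, and numbers $r_k\to\infty$, such that
\[
\Phi_k(u_k)=v_k\,\delta_{r_k}.
\]
\end{Definition}

A nonproper action gives such a relation with an arbitrary divergent sequence $p_k\in P$ in place of $\delta_{r_k}$. The obstacle is that $\nu(p_k)$ may be unbounded. The following estimate shows that a step in the direction $X$ removes it.

\begin{Lemma}\label{lem:estimate}
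Let $S=\{p\in P: r(p)\geq1,\ \langle\log\nu(p),Y\rangle\geq0\}$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] There is $C\geq1$ such that $p\exp(sX)\in\Oc$ and $r(p\exp(sX))\geq1/C$ for all $p\in S$ and $s\geq0$.
\item[$(ii)$] Fix $s>0$. Then $\nu(p\exp(sX))$ stays in a compact set for $p\in S$, and $r(p\exp(sX))\to\infty$ as $p\in S$ leaves every compact subset of $P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $z=\exp(Z_1+Z_2)\in P_+$ with $Z_j\in\g_j$, put $\|z\|=|Z_1|+|Z_2|^{1/2}$. This function is continuous and proper, and $\|\delta_tz\delta_t^{-1}\|=t\|z\|$. We claim that, for some $C\geq1$,
\begin{equation}\label{eq:bruhat}
r(zw)\geq\|z\|^2/C,\qquad \|\nu(zw)\|\leq C/\|z\|\qquad\text{for all }z\neq e.
\end{equation}
On $\{\|z\|=1\}$ this follows from (R3) and compactness. Replacing $z$ by $\delta_tz\delta_t^{-1}$ replaces $zw$ by $\delta_t(zw)\delta_t$. By \eqref{eq:rules}, this multiplies $r(zw)$ by $t^2$ and $\|\nu(zw)\|$ by $t^{-1}$, which proves the claim.

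The case $s=0$ of $(i)$ is trivial, so let $s>0$. Conjugating $\exp X=\exp(Y)\,w\exp(Y)$ by $\delta_s^{-1}$ gives $\exp(sX)=\exp(Y/s)\,w\,\delta_{s^2}\exp(Y/s)$. Therefore
\[
p\exp(sX)=m(p)\,\delta_{r(p)}\,(zw)\,\delta_{s^2}\exp(Y/s),\qquad\text{where }z=\nu(p)\exp(Y/s).
\]
The $\g_1$-component of the logarithm is additive on $P_+$. So for $p\in S$ we have $\|z\|\geq\langle\log z,Y\rangle\geq1/s$. In particular $z\neq e$, and $p\exp(sX)\in\Oc$. Now \eqref{eq:rules} and \eqref{eq:bruhat} give
\[
r(p\exp(sX))\geq r(p)\,(s\|z\|)^2/C,\qquad \nu(p\exp(sX))=\delta_{s^2}^{-1}\,\nu(zw)\,\delta_{s^2}\exp(Y/s).
\]
Both $r(p)$ and $s\|z\|$ are at least $1$, which proves $(i)$. For fixed $s$, an upper bound on $r(p\exp(sX))$ bounds both of them, and so confines $p$ to a compact set. Together with $\|\nu(zw)\|\leq Cs$, this proves $(ii)$.
\end{proof}

\begin{Proposition}\label{prop:exists}
If $H$ does not act properly on $M$, then there is a contracted frame.
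\end{Proposition}

\begin{proof}
There are a sequence $\Phi_k\in H$ with no convergent subsequence and a convergent sequence $x_k\in M$ whose images under $\Phi_k$ converge. Lifting to $\Gb$, we obtain
\[
\Phi_k(u_k)=v_kp_k,\qquad u_k\to u,\quad v_k\to v,\quad p_k\in P.
\]
By \eqref{eq:proper}, $p_k$ leaves every compact set. We pass to subsequences freely. Since $\Phi_k^{-1}(v_k)=u_kp_k^{-1}$, we may assume that $r(p_k)\geq1$. After replacing $(X,Y)$ by $(-X,-Y)$ if necessary, we may assume that $p_k\in S$.

Let $C$ be as in Lemma~\ref{lem:estimate}. Choose $\varepsilon>0$ such that $\exp(u,\varepsilon X)$ is defined and the closed ball $W$ of radius $2C\varepsilon$ about $v$ is compact. For large $k$, apply Lemma~\ref{lem:gauge} to
\[
\gamma_k(s)=\Phi_k(\exp(u_k,sX)),\qquad c_k(s)=p_k\exp(sX),\qquad 0\leq s\leq\varepsilon.
\]
We get $\gamma_k=\beta_k\,q(c_k)$ with $\beta_k(0)=v_k$. Since $X\in\g_{-1}$, we have $\Ad(P_+)X\subset X+\p$. Hence the speed of $\beta_k$ is
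\[
|\pr_-(\Ad(q(c_k))X)|=1/r(c_k)\leq C,
\]
and $\beta_k(\varepsilon)\in W$ for large $k$. Write $q(c_k(\varepsilon))=m_k\delta_{r_k}\nu_k$. Then
\[
\Phi_k\bigl(\exp(u_k,\varepsilon X)\,\nu_k^{-1}\bigr)=\bigl(\beta_k(\varepsilon)\,m_k\bigr)\,\delta_{r_k}.
\]
By Lemma~\ref{lem:estimate}$(ii)$, $r_k\to\infty$ and $\nu_k$ stays in a compact set. So both bracketed sequences converge along a subsequence, and the limit of the first is contracted.
\end{proof}

\subsection{The exponential map at a contracted frame}

\begin{Proposition}\label{prop:embed}
If there is a contracted frame, then there is an injective morphism $\Oc\to\Gb$.
\end{Proposition}

\begin{proof}
Let $u$ be any contracted frame, with data as in Definition~\ref{def:contracted} and $r_k\geq1$.

\smallskip
\emph{Step 1: $\kappa(u)=0$.} We have $\kappa(u_k)=\kappa(v_k\delta_{r_k})$. Let $\xi\in\g_i$ and $\zeta\in\g_j$ with $i,j<0$. By \eqref{eq:kappa}, the $\g_l$-component of $\kappa(u_k)(\xi,\zeta)$ is $r_k^{i+j-l}$ times that of $\kappa(v_k)(\xi,\zeta)$. The latter is bounded, and by regularity it vanishes unless $l>i+j$. Thus $\kappa(u_k)\to0$.

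\smallskip
\emph{Step 2: if $\xi\in\g_-$ and $\exp(u,\xi)$ is defined, then it is contracted.} For large $k$, \eqref{eq:exp} gives
\begin{equation}\label{eq:propagate}
\Phi_k(\exp(u_k,\xi))=\exp(v_k,\Ad(\delta_{r_k})\xi)\,\delta_{r_k},
\end{equation}
and $\Ad(\delta_{r_k})\xi\to0$.

\smallskip
\emph{Step 3: the ball of radius $\eta$ about $u$ is relatively compact, for some $\eta>0$ independent of $u$.} Choose $\eta$ so that the closed ball of radius $2\eta$ about $e\in G$ is a compact subset of $\Oc$. Let $Q\subset P$ be its image under $q$, and let $L$ bound the operator norms of $\Ad(Q)$. Fix a compact neighborhood $W$ of $v$.

Let $\gamma$ be a curve of length less than $2\eta$ starting at $u_k$. The solution of $c^{-1}\dot c=\omega(\dot\gamma)$, $c(0)=e$, has the same length. So it stays in $\Oc$, and $q(c)$ stays in $Q$. Lemma~\ref{lem:gauge}, applied to $\Phi_k\circ\gamma$ and $\delta_{r_k}c$, gives
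\[
\Phi_k\circ\gamma=\beta\,\delta_{r_k}\,q(c),\qquad\beta(0)=v_k,\qquad\operatorname{length}(\beta)\leq2\eta L/r_k,
\]
because $\pr_-\circ\Ad(\delta_{r_k})$ has norm at most $1/r_k$. Fix $k$ so large that every such $\beta$ stays in $W$ and $d(u,u_k)<\eta$. Then the $2\eta$-ball about $u_k$ contains the $\eta$-ball about $u$ and lies in the compact set $\Phi_k^{-1}(W\delta_{r_k}Q)$.

\smallskip
\emph{Step 4: the morphism.} Let $\xi\in\g_-$ be a unit vector. By Step~3, the integral curve of $\omega^{-1}(\xi)$ from any contracted frame exists up to time $\eta/2$. By Step~2, it consists of contracted frames. Iterating, we find that $\exp(u,\cdot)$ is defined on all of $\g_-$ and that all its values are contracted. By Step~1 and Lemma~\ref{lem:chart},
\[
\Psi(\exp(\xi)p):=\exp(u,\xi)\,p
\]
is a morphism $\Oc\to\Gb$. In particular $\psi(\xi):=\pi(\exp(u,\xi))$ is a local diffeomorphism $\g_-\to M$. So $\Theta$ is a local diffeomorphism at every point of $\{u\}\times\g_-$.

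\smallskip
\emph{Step 5: injectivity.} Suppose that $\psi(\xi)=\psi(\xi')$. Then $\Theta(u_k,\xi)\to\Theta(u,\xi')$. Inverting $\Theta$ near $(u,\xi')$, we find $\xi_k\to\xi'$ with $\Theta(u_k,\xi_k)=\Theta(u_k,\xi)$. Applying $\Phi_k$ as in \eqref{eq:propagate} gives
\[
\Theta(v_k,\Ad(\delta_{r_k})\xi_k)=\Theta(v_k,\Ad(\delta_{r_k})\xi).
\]
Both arguments tend to $(v,0)$, near which $\Theta$ is injective. Hence $\xi_k=\xi$ for large $k$, and $\xi'=\xi$. Thus $\psi$ is injective, and so is $\Psi$.
\end{proof}

\begin{Proposition}\label{prop:extend}
An injective morphism $\Psi\colon\Oc\to\Gb$ is either onto or extends to an isomorphism $G\to\Gb$.
\end{Proposition}

\begin{proof}
We have $\Psi(\Oc)=\pi^{-1}(U)$ with $U\subset M$ open. Suppose that $U\neq M$. As $M$ is connected, $U$ has a boundary point $x\notin U$. Let $b$ be a frame over $x$. Since $\Theta$ is a local diffeomorphism at $(b,0)$, there is a ball $V$ about $0\in\g_-$ such that, for all $u$ near $b$, the map $\exp(u,\cdot)$ is defined on $V$ and $x\in\pi(\exp(u,V))$. Choose such a frame of the form $u=\Psi(g)$.

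The map $\xi\mapsto g\exp(\xi)P$ from $\g_-$ to $G/P$ is injective. So there is at most one $\xi_0\in\g_-$ with $g\exp(\xi_0)\notin\Oc$. Put $V'=V\setminus\R\xi_0$, or $V'=V$ if there is no such $\xi_0$. This set is dense in $V$, since $\dim\g_-\geq2$. For $\xi\in V'$, the curve $t\mapsto\Psi(g\exp(t\xi))$ is defined and is an integral curve of $\omega^{-1}(\xi)$. Therefore
\begin{equation}\label{eq:agree}
\exp(u,\xi)=\Psi(g\exp\xi)\qquad(\xi\in V').
\end{equation}
As $\kappa$ vanishes on $\Psi(\Oc)$, it vanishes on $\exp(u,V)$ by continuity. Lemma~\ref{lem:chart} now gives a morphism $\Psi'\colon g\exp(V)P\to\Gb$. By \eqref{eq:agree} and density, $\Psi'$ agrees with $\Psi$ wherever both are defined.

The base map of $\Psi'$ takes the value $x\notin U$, and it can do so only at the point $wP$. Hence $\Psi$ and $\Psi'$ together define a morphism $G\to\Gb$ whose base map $G/P\to M$ is injective. The image of this map is open and compact, so it is all of $M$.
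\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If the geometry is essential, then $H$ does not act properly on $M$, by Proposition~\ref{prop:proper}. Whenever $H$ does not act properly, Propositions~\ref{prop:exists}, \ref{prop:embed} and~\ref{prop:extend} show that $\Gb$ is isomorphic to $G$ or to $\Oc=G\setminus wP$. Left translation by $w^{-1}$ identifies $\Oc$ with $G\setminus P$, the flat geometry on $G/P\setminus\{eP\}$. This proves Theorem~\ref{thm:main}, and Theorem~B with it.\qed

\begin{Remark}
The standing assumption $\dim M\geq2$, which holds for all the geometries considered in \cite{Alt}, was used only in Proposition~\ref{prop:extend}. It cannot be dropped: the connected double cover of $\R P^1$ carries an essential projective structure which is not isomorphic to that of $\R P^1$.
\end{Remark}

\section{Proof of the local result}\label{sec:local}

Now let $(G,P)$ be any parabolic type. For $u_0$ over the singularity $x_0$, the vector $\mathbf X(u_0)$ is vertical. So $A:=\omega(\mathbf X(u_0))$ lies in $\p$, and the local flow $\Phi_t$ of $\mathbf X$ satisfies $\Phi_t(u_0)=u_0\exp(tA)$. The group $\exp(tA)$ is called the holonomy of $\mathbf X$ in \cite{FrLocal,Alt}, and a change of $u_0$ conjugates it in $P$. Thus the condition in Theorem~\ref{thm:local} says that the holonomy is conjugate into $G_0\cap\operatorname{Ker}\lambda$.

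For necessity, we replace the tractor computation of \cite{Alt} by one derivative of the scale. Sufficiency is the linearization argument of \cite{FrLocal,Alt}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $\mathbf X\cdot F=0$ for a scale $F$ near $x_0$. Define a $\g$-valued function $D$ by $B(D(u),\xi)=dF(\omega_u^{-1}\xi)$ for all $\xi\in\g$. Then $D(up)=\Ad(p)^{-1}D(u)$. Also $\mathbf X\cdot D=0$, because $\mathbf X$ preserves $F$ and $\omega$. For $\xi\in\p$ we have $B(D,\xi)=B(E_\lambda,\xi)$, so $D$ takes values in $E_\lambda+\p^\perp=E_\lambda+\p_+$.

Replacing $u$ by $u\exp Z$, where $Z\in\g_j$ and $j>0$, changes $D(u)$ by $[E_\lambda,Z]$ plus terms of higher degree. Since $\operatorname{ad}E_\lambda$ is invertible on each such $\g_j$, we can remove the components of positive degree one at a time. This gives $u_0$ over $x_0$ with $D(u_0)=E_\lambda$. At this frame,
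\[
0=(\mathbf X\cdot D)(u_0)=[E_\lambda,A],\qquad 0=(\mathbf X\cdot F)(u_0)=B(E_\lambda,A).
\]
The first equation gives $A\in\g_0$, and the second then gives $\lambda'(A)=0$.

Conversely, suppose that $A\in\operatorname{Ker}\lambda'\subset\g_0$. Define a scale near $x_0$ by $F(\exp(u_0,\xi)p)=\log\lambda(p)$ for small $\xi\in\g_-$. As in \eqref{eq:exp}, for small $t$ we have
\[
\Phi_t(\exp(u_0,\xi)p)=\exp\bigl(u_0,\Ad(\exp tA)\xi\bigr)\exp(tA)\,p.
\]
Since $\Ad(\exp tA)$ preserves $\g_-$ and $\lambda(\exp tA)=1$, it follows that $\mathbf X\cdot F=0$.
\end{proof}

\end{document}
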